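\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title{The thresholds for giant cycles in continuum percolation \\ are sharp and, on the torus, strictly increasing}
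\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boolean model and Voronoi percolation on a closed, oriented Riemannian manifold, and ask when the black region
starts to carry the homology of the manifold. We show that, in every degree and on every such manifold, each of these
transitions takes place in a window whose width tends to zero with the size of the cells.
On the flat torus we show that the thresholds in consecutive degrees are separated by at least the Euclidean percolation
threshold. This answers a question of Bobrowski and Skraba~\cite{BS}.
For Voronoi percolation on a manifold with definite intersection form, we show that the thresholds in the middle degree
tend to $1/2$, whatever the metric.
\end{abstract}

\section{Introduction and statement of results}

This paper is about homological percolation on a closed, connected, oriented, smooth Riemannian manifold $M$ of dimension $d\geq2$.
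Let $\Zcal$ be a Poisson process of constant intensity $n$ on $M$, whose points we call {\em nuclei}.
Each nucleus $z$ has a closed {\em cell} $C(z)$.
In the {\em Voronoi model} this is the set of points for which $z$ is a nearest nucleus.
In the {\em Boolean model} it is the ball of radius $r=\rho n^{-1/d}$ around $z$, where $\rho\geq1$ is a constant.
We give the nuclei independent, uniform marks in $[0,1]$. At time $p$ the nuclei with mark at most $p$ are black, the others are
white, and $X_p$ is the union of the black cells.
Thus, in the Boolean model, $X_p$ consists of balls of radius $r$ whose centres have intensity $\lambda r^{-d}$, with $\lambda=p\rho^d$.

We write $p_c>0$ for the critical probability of the corresponding model on $\R^d$.
In the Boolean model we take $\rho$ so large that $p_c=\lambda_c/\rho^d<1$, where $\lambda_c$ is the critical intensity for unit balls.

Fix a field $\F$ of coefficients and a degree $1\leq k\leq d-1$.
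A {\em giant $k$-cycle} is a nonzero class in $H_k(M)$ that is represented by a cycle in $X_p$.
Together with zero, these classes form a subspace $V_k(X_p)$ which grows with $p$
(see Section~\ref{sec:top} for the precise definition). For $1\leq i\leq b_k:=\dim H_k(M)$, the $i$-th {\em birth time} is
$$ \tau_{k,i}:=\min\{p:\dim V_k(X_p)\geq i\}, $$
with $\tau_{k,i}:=1$ if there is no such $p$. All limits are as $n\to\infty$, and ``whp'' means with probability tending to one.

Bobrowski and Skraba~\cite{BS} introduced giant cycles for the Boolean model on the flat torus $\R^d/\Z^d$.
Let $\lambda_k^-$ be the supremum of the $\lambda$ for which whp there is no giant $k$-cycle, and let $\lambda_k^+$ be the infimum of
the $\lambda$ for which whp all of $H_k$ is carried.
They showed that the thresholds are positive, finite and non-decreasing in $k$, and that they equal $\lambda_c$ when $k=1$.
They left open whether the transitions are sharp, whether the thresholds increase strictly, and what happens on other manifolds.
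Our first result holds in both models, on every $M$ and over every field.

\begin{theorem}\label{thm:sharp}
For all $k$ and $i$, we have $\tau_{k,i}-\Ee\tau_{k,i}\to0$ in probability.
\end{theorem}

Our second result says that the thresholds do increase strictly, and it bounds the gaps between them.

\begin{theorem}\label{thm:order}
Let $M$ be the flat torus $\R^d/\Z^d$.
\begin{itemize}
\item[{\bf (i)}] In the Boolean model, $\lambda^-_{k+1}\geq\lambda^-_k+\lambda_c$ and $\lambda^+_{k+1}\geq\lambda^+_k+\lambda_c$
for $1\leq k\leq d-2$.
\item[{\bf (ii)}] Consider the Voronoi model, or the Boolean model with $\rho$ sufficiently large, and suppose that $\F$ does not have
characteristic two. There are deterministic $t_k=t_k(n)$ such that $\tau_{k,i}-t_k\to0$ in probability for every $i$, and
$$ t_1\geq p_c-o(1), \qquad t_{j+k}\geq t_j+t_k-o(1) \quad (j+k\leq d-1). $$
So, for every $\eps>0$, whp the last giant $k$-cycle is born at least $p_c-\eps$ before the first giant $(k+1)$-cycle.
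\end{itemize}
\end{theorem}

If $d=2k$ with $k$ even, then the intersection form on $H_k(M;\R)$ is symmetric. Let $b^+$ and $b^-$ be the numbers of its
positive and negative eigenvalues.

\begin{theorem}\label{thm:half}
Consider the Voronoi model with $d=2k$, $k$ even and $\F=\R$. Then $\tau_{k,i}\to1/2$ in probability whenever
$\min(b^+,b^-)<i\leq\max(b^+,b^-)$. If the intersection form is definite, then all birth times in degree $k$ tend to $1/2$.
\end{theorem}

For instance, the threshold for giant $2$-cycles tends to $1/2$ on the complex projective plane and on connected sums of copies of it,
for every Riemannian metric. Along the way we obtain bounds on the birth times that do not depend on $M$ (Proposition~\ref{prop:bounds}).

We stress that Theorem~\ref{thm:sharp} concerns the width of the transition and not its location.
We do not prove that $\Ee\tau_{k,i}$ converges in general. In particular the equality $\lambda_k^-=\lambda_k^+$, which is the strongest
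form of the sharpness problem in~\cite{BS}, remains open in the intermediate degrees.

The closest earlier results concern the flat torus.
Duncan, Kahle and Schweinhart~\cite{DKS} proved that plaquette percolation and permutohedral site percolation have sharp threshold
functions there, and that the threshold in the middle degree is $1/2$. For plaquettes they also obtained strict inequalities between
thresholds, by a method different from ours.
Schweinhart and Shuman~\cite{SS} proved that the threshold in the middle degree is $1/2$ for Voronoi percolation on the torus,
extending the planar theorem of Bollob\'as and Riordan~\cite{BR}.
These proofs of sharpness use the symmetries of the torus, which force every location to have a small influence.
On general manifolds, Gorski~\cite{Gorski} has treated first homology for random geometric graphs.
We know of no earlier sharp threshold for $2\leq k\leq d-2$ on a manifold without symmetries.

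\vspace{1ex}

{\bf Sketch of the main ideas used in the proofs.}
We start from the method by which Hansen and M\"uller~\cite{HM} showed that the critical probability for Voronoi percolation in the
hyperbolic plane tends to $1/2$. They couple the curved model locally with the flat one, import a Euclidean estimate through this
coupling, and pass to a global statement by means of a dependent percolation model.
B\"uhler, Dembin, Radhakrishnan and Severo~\cite{BDRS} extended this to manifolds of any dimension, with a coupling that preserves the
adjacency graph of the cells. We need one that also preserves their topology, and Lemma~\ref{lem:coupling} provides it.

We import two Euclidean estimates. The first is that long connections are unlikely below $p_c$.
Arguing as in~\cite{HM}, we deduce that the cells with marks in an interval shorter than $p_c$ form only small clusters in $M$.
Adding these cells to a set without giant $k$-cycles cannot create a giant $(k+1)$-cycle on the torus. This follows from the
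cup product argument familiar from Lusternik--Schnirelmann theory, and it is the reason for the gap in Theorem~\ref{thm:order}.

The second estimate replaces the missing symmetry.
If a cell creates a giant cycle, then for every large box around it, some cycle along the boundary of the box becomes
null-homologous inside the box at that moment. As $p$ runs from $0$ to $1$, this can happen only about as many times as there are cells
on the boundary. In $\R^d$ translation invariance shares this number out over the whole box, and the coupling then shows that every
location in $M$ has small influence for most $p$. A theorem of Bourgain~\cite{Friedgut} turns this into a sharp threshold for all
increasing events that are defined in terms of $V_k(X_p)$.
It follows that, away from the birth times, the subspace $V_k(X_p)$ itself is deterministic whp.
For $p<1/2$, exchanging the colours shows that this subspace is orthogonal to itself, which gives Theorem~\ref{thm:half}.

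Comparing boundary with volume is the idea behind the uniqueness proofs of Aizenman, Kesten and Newman~\cite{AKN} and of Burton and
Keane~\cite{BK}. The principle that small influences give sharp thresholds is due to Russo~\cite{Russo}.
Muirhead, Rivera and Vanneuville~\cite{MRV} combined the two for planar Gaussian fields.
The use of duality, and of the irreducibility of the homology of the torus under its symmetries, comes from~\cite{DKS}.

\section{Notation and preliminaries}

This section records the notation and the known results that the proofs rely on.

\subsection{Ingredients from topology\label{sec:top}}

For compact $X\subseteq M$, we define $V_k(X)$ to be the set of classes in $H_k(M)$ that are represented in every open neighbourhood of $X$.
Since $H_k(M)$ is finite dimensional, $V_k(X)$ is the image of $H_k(N)$ for every small enough neighbourhood $N$.
It is defined over the prime field of $\F$, so it takes only countably many values.
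For our random sets it is whp just the image of the singular homology of $X$ (Lemma~\ref{lem:tame}).

By the homology of a compact set we will mean its \v{C}ech homology. This agrees with singular homology on polyhedra, and
$V_k(X)$ is the image of $H_k(X)$. With field coefficients, the Mayer--Vietoris sequence of any two compact sets is exact~\cite{ES}.
The homology of a finite union of compact, convex subsets of $\R^d$ is that of their nerve, naturally with respect to subfamilies.
We write $\perp$ for orthogonality under the intersection pairing of $H_k(M)$ with $H_{d-k}(M)$.
The following three facts are classical.

\begin{lemma}\label{lem:top}
Let $X,Y\subseteq M$ be compact.
\begin{itemize}
\item[{\bf (i)}] The image of $H_k(M\setminus X)$ in $H_k(M)$ is $V_{d-k}(X)^\perp$.
\item[{\bf (ii)}] If $\alpha\in H^j(M)$ vanishes on $V_j(X)$ and $\beta\in H^k(M)$ vanishes on $V_k(Y)$, then
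$\alpha\smile\beta$ vanishes on $V_{j+k}(X\cup Y)$.
\item[{\bf (iii)}] There is a $\delta=\delta(M)>0$ with the following property. If $1\leq k\leq d$ and $X$ is a union of $k$ compact
sets, each having finitely many components, all of diameter at most $\delta$, then $V_k(X)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part {\bf(i)} follows from the exact sequence of the pair $(M,M\setminus X)$ and the duality
$H_k(M,M\setminus X)\cong\check H^{d-k}(X)$, see~\cite[Section 6.2]{Spanier}.

In {\bf(ii)}, the classes $\alpha$ and $\beta$ restrict to zero on open neighbourhoods $N$ of $X$ and $N'$ of $Y$.
So they come from $H^j(M,N)$ and $H^k(M,N')$, and their product comes from $H^{j+k}(M,N\cup N')$.

For {\bf(iii)}, thicken the components to open sets $U$ of diameter at most $2\delta$, with no point in more than $k$ of them.
Pick points $x_U\in U$ and a partition of unity $(\chi_U)$ on $N:=\bigcup U$.
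Embed $M$ in a Euclidean space and let $\pi$ be the retraction of a tubular neighbourhood onto $M$.
If $\delta$ is small, then $y\mapsto\pi(\sum_U\chi_U(y)x_U)$ is well defined and homotopic to the inclusion of $N$ in $M$.
This map factors through the nerve of the sets $U$, which has dimension at most $k-1$.
\end{proof}

\subsection{Poisson point processes\label{sec:ppp}}

From now on we multiply all distances in $M$ by $n^{1/d}$, and we call the result $M_n$.
Then $\Zcal$ has intensity one and the Boolean cells have radius $\rho$. We write $B(x,R)$ for open balls in $M_n$.
A tilde refers to the model of intensity one on $\R^d$, and $\tilde B(R)$ is the open Euclidean ball of radius $R$ around the origin.
For any $a$, the union of the cells with marks in $(a,a+q]\subseteq[0,1]$ has the same law as $X_q$.

Let $\omega$ denote the coloured configuration at time $p$. We write $\omega+y^b$ and $\omega+y^w$ for the result of adding a black
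or a white nucleus at $y$. Call a $\{0,1\}$-valued function $f$ of $\omega$ {\em increasing} if it is a non-decreasing function of the
black set. In both models we then have $f(\omega+y^w)\leq f(\omega)\leq f(\omega+y^b)$.
The Margulis--Russo formula for Poisson processes~\cite[Chapter 19]{LP} gives
\begin{equation}\label{eq:russo}
\frac{d}{dp}\Ee_pf=\int_{M_n}\Ee_p\left[f(\omega+y^b)-f(\omega+y^w)\right]dy.
\end{equation}

\subsection{Dependent percolation}

We will use the following finite version of the Peierls estimate in~\cite{HM}.

\begin{lemma}\label{lem:peierls}
Let $G$ be a finite graph with maximum degree at most $\Delta\geq1$. Suppose that each vertex is open with probability at most
$(2\Delta)^{-(\Delta+1)}$, and that the states of pairwise non-adjacent vertices are independent.
Then the probability that there is an open self-avoiding path with $m$ vertices is at most $|G|2^{-m}$.
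\end{lemma}

\begin{proof}
There are at most $|G|\Delta^m$ such paths. Each has at least $m/(\Delta+1)$ pairwise non-adjacent vertices, so it is open with
probability at most $(2\Delta)^{-m}$.
\end{proof}

\subsection{Crossing annuli in the Euclidean models}

\begin{proposition}\label{prop:sub}
In both Euclidean models, for $p<p_c$, the probability that a black path joins $\tilde B(L+1)$ to the complement of $\tilde B(3L-1)$
tends to zero as $L\to\infty$.
\end{proposition}

Indeed, for $p<p_c$ the probability that the origin is connected to distance $L$ decays exponentially in $L$.
This is due to Duminil-Copin, Raoufi and Tassion~\cite{DRT} for the Voronoi model, and is classical for the Boolean model
(see~\cite[Chapter 3]{MR}). By the Harris--FKG inequality the same holds with a unit ball in place of the origin, and the proposition
follows by a union bound.

\subsection{Bourgain's theorem}

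For a function $f$ of independent random variables $\omega_1,\dots,\omega_N$, put $\Inf_i(f):=\Ee\Var(f\mid\omega_j,\,j\neq i)$.
For a set $T$ of indices, put $\omega_T:=(\omega_i)_{i\in T}$.

\begin{proposition}[Bourgain]\label{prop:bourgain}
For all $K,v>0$ there are $m$ and $\eta>0$ such that the following holds.
If $f$ takes values in $\{0,1\}$, $\Var f\geq v$ and $\sum_i\Inf_i(f)\leq K$, then there is a set $T$ of at most $m$ indices such that
$|\Ee(f\mid\omega_T)-\Ee f|\geq\eta$ with positive probability.
\end{proposition}

This result comes from the appendix to~\cite{Friedgut}. The version for general product spaces is in~\cite[Section 10.5]{OD};
see Theorem 10.47 there, which allows any lower bound on the variance.
That text treats identically distributed variables with finitely many values, with constants that do not depend on their law, and
it bounds from below the probability that some suitable $T$ exists.
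The form above follows by writing each $\omega_i$ as a function of a uniform variable and approximating.

\section{Proofs}

\subsection{The cells are in general position}

Let us write $D_z(y):=\dist(y,z)^2$. In the Boolean model, the {\em active functions} at a point $y$ are those $D_z-\rho^2$ that vanish at $y$.
In the Voronoi model they are $D_{z_1}-D_{z_0},\dots,D_{z_m}-D_{z_0}$, where $z_0,\dots,z_m$ are the nuclei nearest to $y$.
Whp every point of $M_n$ has a nucleus within half the injectivity radius, and $\rho$ is smaller than this distance too.
We call this event $\mathcal G$. When it holds, the active functions at $y$ are smooth near $y$.

\begin{lemma}\label{lem:tame}
The following hold almost surely on $\mathcal G$, and {\bf(i)} holds almost surely in $\R^d$.
\begin{itemize}
\item[{\bf (i)}] At every point, the active functions have linearly independent gradients.
\item[{\bf (ii)}] For every $p$, the space $V_k(X_p)$ is the image of the singular homology of $X_p$.
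\item[{\bf (iii)}] In the Voronoi model $V_k(X_p)=V_{d-k}(Y_p)^\perp$ for every $p$, where $Y_p$ is the union of the white cells.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the map $(y,z_0,\dots,z_m)\mapsto(D_{z_i}(y)-D_{z_0}(y))_{1\leq i\leq m}$, on the set where each $\dist(y,z_i)$ is positive and less
than the injectivity radius. It is a submersion, as we see by moving the $z_i$.
By parametric transversality, for almost all $z_0,\dots,z_m$, zero is a regular value of this map as a function of $y$.
The same applies to $(D_{z_i}(y)-\rho^2)_i$. This gives {\bf(i)}.

For the other parts we may assume that $X_p\neq\emptyset$ and, in the Voronoi model, that $Y_p\neq\emptyset$. Put
$$ \phi:=\min_{z\text{ white}}D_z-\min_{z\text{ black}}D_z \qquad\text{or}\qquad \phi:=\rho^2-\min_{z\text{ black}}D_z, $$
according to the model, so that $X_p=\{\phi\geq0\}$. Suppose that $\phi(y)=0$. Near $y$, the function $\phi$ is a selection from the smooth
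functions $D_w-D_b$, or $\rho^2-D_b$, where $w$ and $b$ are white and black nuclei that attain the minima at $y$.
By {\bf(i)} there is a vector at $y$ along which all of these have derivative one.
A partition of unity now gives a vector field along whose flow $\phi$ increases at rate at least $1/2$ on $\{|\phi|\leq\delta\}$, for some $\delta>0$.
The flow pushes $\{\phi>-\delta\}$ into $\{\phi>0\}$. So these two open sets, and the set $X_p$ between them, all have image $V_k(X_p)$ in $H_k(M)$.
This proves {\bf(ii)}. In the Voronoi model $\{\phi>0\}=M\setminus Y_p$, so {\bf(iii)} follows from Lemma~\ref{lem:top}{\bf(i)}.
\end{proof}

\subsection{Coupling with the Euclidean model}

In the next lemma we use normal coordinates at $x$ to identify a ball around $x\in M_n$ with a ball around the origin of $\R^d$.

\begin{lemma}\label{lem:coupling}
Let $R>1$ and $\eps>0$. For all sufficiently large $n$ and all $x\in M_n$, the marked processes on $M_n$ and on $\R^d$ can be coupled so that
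the following hold with probability at least $1-\eps$.
\begin{itemize}
\item[{\bf (i)}] For some $R'>R$, the marked processes agree in $\tilde B(R')$.
\item[{\bf (ii)}] There is an open embedding $\psi:\tilde B(R)\to M_n$ that moves points by at most one, and whose image contains $B(x,R-1)$,
such that $\psi^{-1}(C(z))=\tilde C(z)\cap\tilde B(R)$ for all nuclei $z$ in $\tilde B(R')$.
No other cell meets $\tilde B(R)$ or its image.
\end{itemize}
\end{lemma}

Since cells are compact and connected, $\psi$ maps each Euclidean cell contained in $\tilde B(R)$ {\em onto} the corresponding cell in $M_n$.
Note also that the event in the lemma does not involve $p$.

\begin{proof}
We choose $R'$ so large that $\rho<(R'-R-2)/2$ and that, with probability at least $1-\eps/3$, every point of $\tilde B(R+2)$ has a Euclidean
nucleus within distance $(R'-R-2)/2$. If this happens and {\bf(i)} holds, then for large $n$ only the nuclei in $\tilde B(R')$ affect
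the cells within $\tilde B(R+2)$, in either metric.

As $n\to\infty$, the density of the volume of $M_n$ tends to one on $\tilde B(R')$, and $\dist(y,z)^2$ tends to $|y-z|^2$ in $C^1$,
both uniformly in $x$. As in~\cite{HM}, we write each process as the superposition of a common process, whose intensity is the minimum of the two
intensities, and a remainder. The remainders are whp empty in $\tilde B(R')$, which gives {\bf(i)}.

For {\bf(ii)} we use the usual proof of the isotopy lemma for transverse families. Fix a Euclidean configuration that satisfies
Lemma~\ref{lem:tame}{\bf(i)}, and put
$$ D^s_z(y):=(1-s)|y-z|^2+s\dist(y,z)^2 \qquad (0\leq s\leq1). $$
These functions define cells and active functions for each $s$.
By compactness, we can cover the closure of $\tilde B(R+1)$ by finitely many small balls such that the following holds for all $s$, once $n$
is large enough. In each ball, every function that is active somewhere is a linear combination of the functions $h^s$ formed from
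the nuclei that are active at the centre when $s=0$. Moreover, the gradients of these $h^s$ are uniformly linearly independent on the ball.
The value of $n$ that is needed depends on the configuration, but one value works for all $x$ with probability at least $1-\eps/3$.

On each ball, let $\xi_s$ be the solution of least norm to the linear equations
$$ \partial_sh^s+\nabla h^s\cdot\xi_s=0 \qquad\text{for all these } h^s. $$
It is smooth, and it has norm at most one if $n$ is large. We glue these fields with a partition of unity.
If a function is active at $(y,s)$, then the glued field satisfies its equation in a neighbourhood of $(y,s)$.
Hence, along a trajectory, the set of nearest nuclei (in the Voronoi model) or the signs of all $D^s_z-\rho^2$ (in the Boolean model) are
locally constant, and so constant. We take $\psi$ to be the flow from time $0$ to time $1$.
Running the flow backwards shows that its image contains $B(x,R-1)$.
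\end{proof}

\subsection{Subcritical clusters are small}

\begin{lemma}\label{lem:small}
For each $p<p_c$ there is a $C$ such that whp every component of $X_p$ has diameter at most $C\log n$ in $M_n$.
\end{lemma}

\begin{proof}
Let $L\geq\rho$ be a large constant. The vertices of our graph $G$ are the points of a maximal $L$-separated subset of $M_n$, and two
vertices are adjacent if their distance is at most $10L$. For large $n$ we have $|G|=O(n)$, and the degrees are bounded by a
constant $\Delta$ that depends only on $d$.

We declare $x\in G$ {\em closed} if every point within distance $3L$ of $x$ has a nucleus within distance $L$, and no black path joins
$B(x,L)$ to the complement of $B(x,3L)$. When the first condition holds, the second depends only on the nuclei in $B(x,5L)$.
So the state of $x$ is determined by these nuclei, and pairwise non-adjacent vertices have independent states.
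By Proposition~\ref{prop:sub} and Lemma~\ref{lem:coupling} with $R=3L+2$, we can choose $L$ so that, for all large $n$, each vertex is open with
probability at most $(2\Delta)^{-(\Delta+1)}$.

Suppose that there is a black path of diameter $\ell>6L$. The vertices $x$ for which $B(x,L)$ meets the path are all open, and they form a connected
subgraph of $G$. This subgraph contains a self-avoiding path with at least $(\ell-2L)/(10L)$ vertices.
Lemma~\ref{lem:peierls} completes the proof.
\end{proof}

\begin{proposition}\label{prop:bounds}
If $p<\min(1,kp_c)$, then whp $V_k(X_p)=0$.
In the Voronoi model we have $p_c\leq1/d$, and if $p>1-(d-k)p_c$, then whp $V_k(X_p)=H_k(M)$.
\end{proposition}

\begin{proof}
Split $[0,p]$ into $k$ intervals of equal length. This writes $X_p$ as a union of $k$ sets, each distributed as $X_{p/k}$.
By Lemma~\ref{lem:small}, whp all their components have diameter $O(n^{-1/d}\log n)$ in the original metric of $M$, and
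Lemma~\ref{lem:top}{\bf(iii)} gives the first claim.
If $p_c>1/d$ in the Voronoi model, then the same argument with $p=1$ and $k=d$ gives $H_d(M)=0$, which is false.
For the last claim we apply the first one to $Y_p$, which is distributed as $X_{1-p}$, and use Lemma~\ref{lem:tame}{\bf(iii)}.
\end{proof}

\subsection{Pivotal cells are rare}

Fix $k$. We call a nucleus {\em pivotal} for a coloured configuration if changing its colour changes $V_k$ of the black set. Put
$$ g_n(p):=\sup_{x\in M_n}\Pee_p\big(\text{some nucleus in $B(x,3)$ is pivotal}\big). $$

\begin{lemma}\label{lem:pivotal}
$\displaystyle\lim_{n\to\infty}\int_0^1g_n(p)\,dp=0$.
\end{lemma}

\begin{proof}
We first work in $\R^d$. Let $\Lambda$ be a closed cube of side length $2L$. Let $I$ be the set of nuclei whose cells meet $\Lambda$, and let
$S\subseteq I$ consist of those whose cells also meet $\partial\Lambda$. The cells of $I\setminus S$ lie in the interior of $\Lambda$.
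For a set $J$ of nuclei, we write $X_J$ for the union of the black cells with nucleus in $J$.
We say that $z\in I\setminus S$ is {\em $\Lambda$-pivotal} if changing its colour changes the kernel of
$$ H_{k-1}(X_S)\to H_{k-1}(X_I). $$
Let $m_L(p)$ be the expected number of $\Lambda$-pivotal nuclei at time $p$.

\begin{quote}
{\bf Claim.} {\em There is a constant $C$ such that $\int_0^1m_L(p)\,dp\leq CL^{d-1}$ for all $L\geq1$.}

\begin{proofof}{the claim}
Whether $z$ is $\Lambda$-pivotal does not depend on its own mark. So the integral is the expected number of nuclei that are $\Lambda$-pivotal at the
time when they turn black.

Consider the nerve of the cells of $I$. Let $W_p$ be the space of simplicial $(k-1)$-cycles that have all their vertices in $S$ and that
bound a chain whose vertices are black at time $p$. This space grows with $p$. The cells are convex, so the kernel above can be computed in the nerve,
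and $W_p$ grows strictly each time a $\Lambda$-pivotal nucleus turns black.
The number of such times is therefore at most the number of $(k-1)$-simplices with all vertices in $S$.
Each of these simplices involves a cell that meets $\partial\Lambda$.
The expected number of $(k-1)$-simplices that involve a cell meeting a given unit cube is finite, and $O(L^{d-1})$ unit cubes cover $\partial\Lambda$.
\end{proofof}
\end{quote}

Now we average over the positions of the centre of $\Lambda$ in $[-L/2,L/2]^d$. By translation invariance, for each $p$ there is a
position for which the expected number of $\Lambda$-pivotal nuclei in $\tilde B(3)$ is at most $C'L^{-d}m_L(p)$, where $C'$ is the volume of
$\tilde B(3)$. We fix $\Lambda$ in this position. It contains $[-L/2,L/2]^d$ and is contained in $[-2L,2L]^d$.

Put $R:=4L\sqrt d$. Outside an event of probability $\eps_L$, where $\eps_L\to0$ as $L\to\infty$, the cells of the nuclei in $\tilde B(3)$ lie
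in the interior of $[-L/2,L/2]^d$, and all cells that meet $[-2L,2L]^d$ lie in $\tilde B(R)$.
Suppose that this is so, and that the event of Lemma~\ref{lem:coupling} holds at $x$.
We use $\psi$ to regard the cells of $I$ as cells in $M_n$. We will show that a nucleus $z\in B(x,3)$ which is not $\Lambda$-pivotal is not pivotal.

Let $X\supseteq X'$ be the black sets in $M_n$ when $z$ is black and when it is white.
Let $Y$ be the union of the black cells whose nuclei are not in $I\setminus S$. Neither $Y$ nor $X_S$ depends on the colour of $z$, and
$$ X=X_I\cup Y,\qquad X'=X'_I\cup Y,\qquad X_I\cap Y=X_I'\cap Y=X_S. $$
Take $c\in H_k(X)$. Its Mayer--Vietoris boundary $\partial c\in H_{k-1}(X_S)$ vanishes in $Y$ and in $X_I$.
As $z$ is not $\Lambda$-pivotal, it also vanishes in $X'_I$. Hence $\partial c=\partial c'$ for some $c'\in H_k(X')$, and $c-c'$ is a sum of classes
from $H_k(Y)$ and $H_k(X_I)$. We have $Y\subseteq X'$, while $X_I$ lies in the contractible set $\psi(\tilde B(R))$.
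So the image of $c$ in $H_k(M)$ belongs to $V_k(X')$, as required.

We conclude that $g_n(p)\leq C'L^{-d}m_L(p)+\eps_L+o(1)$, where the last term is uniform in $p$.
By the claim, $\limsup_n\int_0^1g_n\leq CC'/L+\eps_L$, and we let $L\to\infty$.
\end{proof}

\subsection{A sharp threshold for all increasing events}

An {\em up-set} is a family $\Ucal$ of subspaces of $H_k(M)$ such that $V\in\Ucal$ and $V\subseteq V'$ imply $V'\in\Ucal$.

\begin{proposition}\label{prop:sharp}
For each $0<\eps<1/2$ there is an $n_0$ such that, for all $n\geq n_0$, all up-sets $\Ucal$ and all $0\leq p\leq1-\eps$,
$$ \Pee(V_k(X_p)\in\Ucal)\geq\eps \quad\Longrightarrow\quad \Pee(V_k(X_{p+\eps})\in\Ucal)\geq1-\eps. $$
\end{proposition}

\begin{proof}
Suppose that the implication fails, and let $f$ be the indicator that $V_k$ of the black set lies in $\Ucal$. This is an increasing function.
At all times $q\in[p,p+\eps]$ we have $\eps\leq\Ee_qf\leq1-\eps$, so $\Var f\geq\eps/2$.
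Let $m$ and $\eta$ be given by Proposition~\ref{prop:bourgain} for $K:=9/\eps$ and $v:=\eps/2$, and let $\delta>0$ be a small constant that we fix below.

The derivative of $\Ee_qf$ exceeds $K$ only on a set of measure at most $\eps/9$. By Lemma~\ref{lem:pivotal}, for large $n$, the same is true of
the set where $g_n(q)>\delta$. So there is a $q$ in the middle third of $[p,p+\eps]$ with
$$ \frac{d}{dq}\Ee_qf\leq K,\qquad g_n(q)\leq\delta,\qquad \min(q,1-q)\geq\eps/3. $$
We work at this time $q$. Partition $M_n$ into finitely many sets $Q_i\subseteq B(x_i,1)$, and let $\omega_i$ be the restriction of $\omega$ to $Q_i$.
Apply the Poincar\'e inequality for Poisson processes~\cite[Chapter 18]{LP} to $\omega_i$, with the other parts fixed. Since $f$ is increasing, we get
\begin{align*}
\Inf_i(f) &\leq\int_{Q_i}\Big(q\,\Ee\big(f(\omega+y^b)-f(\omega)\big)^2+(1-q)\,\Ee\big(f(\omega+y^w)-f(\omega)\big)^2\Big)dy\\
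&\leq\int_{Q_i}\Ee\big[f(\omega+y^b)-f(\omega+y^w)\big]dy.
\end{align*}
By~\eqref{eq:russo}, the influences sum to at most $K$. Let $T$ be the set of at most $m$ indices provided by Proposition~\ref{prop:bourgain}.
We will reach a contradiction by showing that $|\Ee(f\mid\omega_T)-\Ee f|<\eta$ for every value of $\omega_T$.

Put $Q:=\bigcup_{i\in T}Q_i$ and $Q^+:=\bigcup_{i\in T}B(x_i,3)$, and let $\Pi$ be an independent Poisson process of intensity $s$ on $Q^+$.
We say that $\Pi$ {\em shields} $Q$ if every point of $\bigcup_{i\in T}B(x_i,2)$ is at distance less than one from $\Pi$.
We choose the constant $s$ so that this fails with probability at most $\eta/4$, and then a constant $N_0$ so that $\Zcal\cup\Pi$ has more than $N_0$ points
in $Q^+$ with probability at most $\eta/4$. Both can be chosen independently of $T$ and of $n$, for large $n$.
Let $\omega^b$ be obtained from $\omega$ by adding the points of $\Pi$ and then colouring all nuclei in $Q^+$ black. Define $\omega^w$ in the same way with white.

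Suppose that $\Pi$ shields $Q$, and let $z\in Q$ and $y\in M_n$. If $\dist(y,z)\geq1$, then some point of $\Pi$ is closer to $y$ than $z$ is.
To find one, move a unit distance from $z$ along a shortest path to $y$. If $\dist(y,z)<1$, then some point of $\Pi$ is at distance less than one from $y$,
and so it is closer to $y$ than every nucleus outside $Q^+$.
In both models (recall that $\rho\geq1$) it follows that, for every configuration $\omega'$ that agrees with $\omega$ outside $Q$, the black set of $\omega'$
contains that of $\omega^w$ and is contained in that of $\omega^b$. Hence, for every value of $\omega_T$,
\begin{equation}\label{eq:boost}
|\Ee(f\mid\omega_T)-\Ee f|\leq\eta/4+\Pee\big(f(\omega^b)\neq f(\omega^w)\big).
\end{equation}

If $f(\omega^b)\neq f(\omega^w)$, then we can recolour the nuclei in $Q^+$ one at a time to find a colouring of them in which one is pivotal.
When there are at most $N_0$ nuclei in $Q^+$, each colouring of them has probability at least $(\eps/3)^{N_0}$, and the law of $\Zcal\cup\Pi$ has density at most
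$(1+s)^{N_0}$ with respect to the law of $\Zcal$. Therefore
$$ \Pee\big(f(\omega^b)\neq f(\omega^w)\big)\leq\eta/4+\left(\frac{3(1+s)}{\eps}\right)^{N_0}m\,g_n(q). $$
We fix $\delta$ so that the last term is at most $\eta/4$. Then the right-hand side of~\eqref{eq:boost} is less than $\eta$, which is the desired contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proofof}{Theorem~\ref{thm:sharp}}
Let $0<\eps<1/2$, and let $a$ be the least $p$ with $\Pee(\tau_{k,i}\leq p)\geq\eps$.
We claim that $\tau_{k,i}\in[a,a+\eps]$ with probability at least $1-2\eps$, for all large $n$.
This is clear if $a\geq1-\eps$. Otherwise it follows from Proposition~\ref{prop:sharp}, applied to the up-set of subspaces of dimension at least $i$.
Since $0\leq\tau_{k,i}\leq1$, the theorem follows.
\end{proofof}

To prove the remaining statements about birth times, it is enough to consider a subsequence of values of $n$ along which each $\Ee\tau_{k,i}$ has a limit $t_{k,i}$.
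We fix such a subsequence. Then $\tau_{k,i}\to t_{k,i}$ in probability. We call $p\in(0,1)$ {\em regular} if it is none of the $t_{k,i}$.

\begin{lemma}\label{lem:det}
For each regular $p$ there are deterministic subspaces $W_n(p)$ such that whp $V_k(X_p)=W_n(p)$.
Their dimension is the number of $i$ with $t_{k,i}<p$, for large $n$.
\end{lemma}

\begin{proof}
Let $r$ be this number, and pick $\eps>0$ such that all of $[p,p+\eps]$ is regular.
Whp the spaces $V_k(X_p)$ and $V_k(X_{p+\eps})$ are equal and have dimension $r$.
Let $\Wcal$ be any family of subspaces, and let $\Ucal$ be the up-set generated by its $r$-dimensional members.
Then the three events $V_k(X_p)\in\Wcal$, $V_k(X_p)\in\Ucal$ and $V_k(X_{p+\eps})\in\Ucal$ coincide, outside an event of probability $o(1)$ that does not depend on $\Wcal$.
By Proposition~\ref{prop:sharp}, there are $\delta_n\to0$ such that $\Pee(V_k(X_p)\in\Wcal)\notin(\delta_n,1-\delta_n)$ for every $\Wcal$.

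Now $V_k(X_p)$ takes countably many values. If each had probability at most $\delta_n$, then some family would have probability in $(\delta_n,2\delta_n]$, which is
impossible for large $n$. So one value has probability at least $1-\delta_n$.
\end{proof}

The next lemma holds for every $n$ and over every field.

\begin{lemma}\label{lem:cup}
Let $M$ be the torus, $j+k\leq d$ and $p+q\leq1$. Then
\begin{align}
\Pee\big(V_{j+k}(X_{p+q})\neq0\big)&\leq\Pee\big(V_j(X_p)\neq0\big)+\Pee\big(V_k(X_q)\neq0\big),\label{eq:first}\\
\Pee\big(V_j(X_p)\neq H_j(M)\big)&\leq\Pee\big(V_{j+k}(X_{p+q})\neq H_{j+k}(M)\big)+\Pee\big(V_k(X_q)\neq0\big).\label{eq:last}
\end{align}
\end{lemma}

\begin{proof}
Write $X_{p+q}=X_p\cup X'$, where $X'$ is the union of the cells with marks in $(p,p+q]$ and is distributed as $X_q$.
Suppose that $V_k(X')=0$. Recall that $H^*(M)$ is an exterior algebra on $d$ generators of degree one.

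If $V_j(X_p)=0$, then all products of a class of degree $j$ with a class of degree $k$ vanish on $V_{j+k}(X_{p+q})$, by Lemma~\ref{lem:top}{\bf(ii)}.
These products span $H^{j+k}(M)$, which gives~\eqref{eq:first}.

If $V_j(X_p)\neq H_j(M)$, then some nonzero $\alpha\in H^j(M)$ vanishes on it.
Take a monomial that occurs in $\alpha$, and let $\beta$ be a product of $k$ generators that do not occur in this monomial.
Then $\alpha\smile\beta$ is nonzero and vanishes on $V_{j+k}(X_{p+q})$. This gives~\eqref{eq:last}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:order}}
For {\bf(i)}, let $\lambda'<\lambda_c$. By Proposition~\ref{prop:bounds}, whp the Boolean model with parameter $\lambda'$ has no giant $1$-cycle.
We apply Lemma~\ref{lem:cup} with degrees $k$ and $1$, with $q=\lambda'/\rho^d$, and with $\rho$ so large that all times involved are at most one.
By~\eqref{eq:first}, if $\lambda<\lambda_k^-$, then whp there is no giant $(k+1)$-cycle at $\lambda+\lambda'$.
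By~\eqref{eq:last}, if $\lambda+\lambda'>\lambda_{k+1}^+$, then whp all of $H_k(M)$ is carried at $\lambda$.
(Here $\lambda>0$ is automatic, because $\lambda_{k+1}^+\geq\lambda_c$ by Proposition~\ref{prop:bounds}.) We let $\lambda'\uparrow\lambda_c$.

For {\bf(ii)}, we put $t_k(n):=\Ee\tau_{k,1}$ and work along our subsequence.
The law of $V_k(X_p)$ is invariant under the isometries of $M$. So, for regular $p$ and large $n$, the subspace $W_n(p)$ is invariant under permutations and
reflections of the coordinates. The classes of the coordinate $k$-tori form a basis of $H_k(M)$.
As the characteristic is not two, they are eigenvectors for distinct characters of the group generated by the coordinate reflections.
An invariant subspace is thus spanned by some of them, and the permutations act transitively on them up to sign.
Hence $W_n(p)$ is either zero or $H_k(M)$. By Lemma~\ref{lem:det}, this forces $t_{k,1}=\dots=t_{k,b_k}$.

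Proposition~\ref{prop:bounds} gives $t_{k,1}\geq p_c$. We also have $t_{k,1}<1$ for all $k\leq d-1$. In the Voronoi model this follows from the same
proposition, and in the Boolean model it holds as soon as $\rho^d>\lambda_k^+$, which is finite by~\cite{BS}.
If we had $t_{j+k,1}<t_{j,1}+t_{k,1}$, then we could pick $p<t_{j,1}$ and $q<t_{k,1}$ with $t_{j+k,1}<p+q<1$.
The left-hand side of~\eqref{eq:first} would then tend to one and its right-hand side to zero.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:half}}
Let $p<1/2$ be such that $p$ and $1-p$ are regular. This excludes only finitely many values.
We have $X_p\subseteq X_{1-p}$, and $Y_p$ is distributed as $X_{1-p}$. So Lemmas~\ref{lem:det} and~\ref{lem:tame}{\bf(iii)} show that, for large $n$,
$$ W_n(p)\subseteq W_n(1-p)=W_n(p)^\perp. $$
Thus the intersection form vanishes identically on $W_n(p)$. It follows that
$$ \dim W_n(p)\leq\min(b^+,b^-) \qquad\text{and}\qquad \dim W_n(1-p)=b_k-\dim W_n(p)\geq\max(b^+,b^-). $$
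By Lemma~\ref{lem:det}, we get $p<t_{k,i}<1-p$ whenever $\min(b^+,b^-)<i\leq\max(b^+,b^-)$. Letting $p\uparrow1/2$ completes the proof.
\end{proofof}

\end{document}
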